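\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{discussion}[theorem]{Discussion}
\setlist[enumerate]{label={(\roman*)}}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AEHP}{\mathtt{AEHP}}
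\DeclareMathOperator{\dom}{dom}
\def\Erdos{Erd\H{o}s}
\def\Sierpinski{Sierpi\'{n}ski}

\title{\Erdos--Hajnal at the Continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \Erdos--Hajnal problem asks how much Ramsey's Theorem improves when a finite induced subgraph
is forbidden. At the continuum there is a great deal to improve: \Sierpinski\ constructed a graph
on the real line whose cliques and anti-cliques are all countable.

Assuming the Proper Forcing Axiom, we solve the problem at this cardinality for every hereditary
class. The guaranteed size of a clique or anti-clique is $\cont$ if the class omits a cograph, it
is $\aleph_1$ if the class contains all cographs but omits a permutation graph, and it is
$\aleph_0$ otherwise. Thus every graph of size continuum with no uncountable clique or anti-clique
contains all the finite induced subgraphs of \Sierpinski's example. Moreover, the classes in which
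Ramsey's Theorem holds with no loss of cardinality are exactly those with the approximate
\Erdos--Hajnal property of Coregliano and Malliaris. The proofs work for any finite number of
colors. Some axiom beyond $\ZFC$ is needed, and we also find the answer under $\diamondsuit$, which
is different.
\end{abstract}

\section{Introduction}

Call a set of vertices of a graph \emph{uniform} if it is a clique or an anti-clique. To force a
uniform set of a given finite size, a graph needs exponentially many vertices, and \Erdos\ and
Hajnal~\cite{EH89} conjectured that polynomially many suffice once an induced subgraph is
forbidden. The same exponential governs uncountable sets. By the \Erdos--Rado Theorem~\cite{ER56}, a
graph with more than $\cont$ vertices has an uncountable uniform set, while
\Sierpinski~\cite{Sie33} showed that $\cont$ vertices are not enough. Which forbidden finite
subgraphs remove this loss?

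Model theory supplies a sufficient condition: a stable graph of regular uncountable size has a
uniform set of the same size~\cite{She90}. This fact was the starting point of Coregliano and
Malliaris~\cite{CM22a}, who looked for its counterpart in the countable, measuring size by density.
They said that a hereditary class has the \emph{approximate \Erdos--Hajnal property} ($\AEHP$) if
each convergent sequence in the class has subsets of linear size whose edge density tends to $0$ or
to $1$. They proved that this happens precisely when the class omits an induced subgraph of a
recursive blow-up of the $4$-cycle, in other words, a cograph (see also~\cite{CM22b}). So for
density there is an exact dividing line, and it lies well beyond stability.

Here we find the exact dividing lines at the continuum, under the Proper Forcing Axiom ($\PFA$).
There are two of them (Theorem~\ref{thm:trichotomy}). Consider the graphs of size $\cont$ whose
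finite induced subgraphs lie in a hereditary class $\cC$. They all have an uncountable uniform set
if and only if $\cC$ omits a permutation graph. They all have a uniform set of size $\cont$ if and
only if $\cC$ has $\AEHP$. Since $\PFA$ implies $\cont=\aleph_2$, this determines the guaranteed
size for every class. Both statements come from a theorem about colorings of pairs with finitely
many colors (Theorem~\ref{thm:main}).

The question of which patterns must occur in a counterexample to an uncountable Ramsey statement
also goes back to \Erdos\ and Hajnal; see Hajnal~\cite{Haj08} and Soukup~\cite{Sou08}. They showed
that a graph on $\omega_1$ in which no infinite set is complete or anti-complete to an uncountable
set contains every countable graph. The classes we treat lie far outside that hypothesis, as their
graphs may have large complete and anti-complete pairs everywhere. The closest earlier result is
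Shelah's~\cite{She88,She00}. Starting from a large cardinal, he built models with a large continuum
in which every finite coloring of pairs of reals takes at most two colors on some uncountable set.
Our statement about permutation graphs holds in those models, as one sees by superimposing a graph
on \Sierpinski's. What is new is that it follows from a forcing axiom, at $\cont=\aleph_2$, and
that it comes with a characterization of the classes with uniform sets of full size. Cographs and
their permutation analogues have also appeared as dividing lines for continuous
colorings~\cite{GGK04} and in the computability theory of Ramsey's Theorem~\cite{LP25}.

Although the graphs we consider are not stable, stability guides the proof. Grothendieck's double
limit criterion~\cite{Gro52} says that in a stable graph any two ultrafilters commute, and a
convexity argument then defines types by majority vote (see Ben Yaacov~\cite{Ben14}). Omitting a
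permutation graph only bounds the size of a family of \emph{pairwise} non-commuting ultrafilters, a
condition akin to the finite op-dimension of Guingona and Hill~\cite{GH15}. We show that this still
yields majority definitions on a suitable part of the graph. Guessing models~\cite{VW11} turn these
definitions into a weak form of continuity, which is enough to force an uncountable uniform set by
Todorcevic's method of side conditions~\cite{Tod89}.

\medskip

Section~\ref{sec:notation} fixes notation and lists the consequences of $\PFA$ that we use. The
rest of the text has three parts.
\begin{itemize}
\item Section~\ref{sec:trichotomy} states the main theorems, describes the two obstructions and
  links permutation graphs to ultrafilters.
\item Sections~\ref{sec:nc}--\ref{sec:reduction} contain the proof. Section~\ref{sec:nc} finds
  uniform sets for what we call nearly continuous colorings, Section~\ref{sec:derived} produces
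  such colorings as limits, and Section~\ref{sec:reduction} reduces the general case to them.
\item Section~\ref{sec:zfc} determines what survives without forcing axioms.
\end{itemize}
Open problems are collected in Section~\ref{sec:concl}.

\section{Some notation}
\label{sec:notation}

Let $[q]=\{1,\ldots,q\}$. A \emph{coloring} of a set $X$ is a symmetric function $c$ on $X\times X$
that takes values in some $[q]$ off the diagonal; we put $c(x,x)=0$. A set is \emph{uniform} if all
its pairs of distinct points have the same color. We call $y$ an \emph{$i$-neighbor} of $x$ if
$c(y,x)=i$. For an ultrafilter $u$ on $X$, or on a subset of $X$, we write
\[
  c(u,x)=\lim_{z\to u}c(z,x).
\]
This is a continuous function of $u$ in the Stone topology.

A \emph{permutation graph} is a finite graph whose edges are the pairs on which two linear orders
of the vertex set agree. The \emph{cographs} are the graphs generated from single vertices by
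disjoint unions and complete joins. Both classes are closed under complementation, and every
cograph is a permutation graph. A coloring \emph{realizes} a class of finite graphs if there are
colors $i\neq j$ such that every graph of the class has a copy with edges of color $i$ and
non-edges of color $j$.

A \emph{normal ideal} is a proper ideal on $\omega_2$ that contains the bounded sets and is closed
under diagonal unions, hence under countable unions. Its members are \emph{null} and all other sets
are \emph{positive}. We refer to~\cite{Jec03} for proper forcing, generalized stationary sets and
the pressing down lemma, and for the fact that $\PFA$ implies $\cont=\aleph_2$ and
$\MA_{\aleph_1}$. We use the latter in its topological form: a non-empty compact Hausdorff space
with the countable chain condition is not a union of $\aleph_1$ nowhere dense sets.

We also need internally club guessing models. The following is due to Viale and Weiss, using a
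forcing of Krueger~\cite{Kru07}; see~\cite[\S4]{VW11}, in particular the remarks after Theorem~4.8,
and~\cite{Via12}.

\begin{theorem}[$\PFA$]\label{thm:VW}
For every sufficiently large regular $\theta$, there are stationarily many $N\prec H(\theta)$ of
size $\aleph_1$ with $\omega_1\subseteq N$ such that:
\begin{enumerate}
\item[\textup{(IC)}] the countable subsets of $N$ that belong to $N$ include a club of
  $[N]^{\aleph_0}$;
\item[\textup{(G)}] if $\Gamma\subseteq a\in N$ with $|a|\leq\aleph_2$, and $\Gamma\cap b\in N$ for
  every countable $b\in N$, then $\Gamma\cap N=\Gamma^*\cap N$ for some $\Gamma^*\in N$.
\end{enumerate}
\end{theorem}

For such $N$, the set $N\cap\omega_2$ is an ordinal, which we denote by $\delta_N$.

\section{The trichotomy}
\label{sec:trichotomy}

We begin with the statements and with the examples that make them sharp.

\begin{theorem}[$\PFA$]\label{thm:main}
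Let $c$ be a coloring of a set of size $\cont$.
\begin{enumerate}
\item If $c$ does not realize the class of permutation graphs, then it has an uncountable uniform
  set.\label{main:perm}
\item If $c$ does not realize the class of cographs, then it has a uniform set of size
  $\cont$.\label{main:cograph}
\end{enumerate}
\end{theorem}

\begin{definition}
Let $\cC$ be a hereditary class containing arbitrarily large finite graphs. Let $h(\cC)$ be the
supremum of the cardinals $\kappa$ such that every graph of size $\cont$ whose finite induced
subgraphs lie in $\cC$ has a uniform set of size $\kappa$.
\end{definition}

\begin{theorem}[$\PFA$]\label{thm:trichotomy}
For every such class $\cC$,
\[
  h(\cC)=
  \begin{cases}
    \cont, & \text{if $\cC$ omits a cograph,}\\
    \aleph_1, & \text{if $\cC$ contains all cographs but omits a permutation graph,}\\
    \aleph_0, & \text{if $\cC$ contains all permutation graphs.}
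  \end{cases}
\]
In particular, $h(\cC)=\cont$ if and only if $\cC$ has $\AEHP$.
\end{theorem}

For instance, forbidding the induced $4$-cycle gives $\cont$, forbidding an induced path on at
least four vertices gives $\aleph_1$, and forbidding an induced cycle of length at least five gives
$\aleph_0$.

\begin{example}[\Sierpinski]\label{ex:sierpinski}
Well-order the reals, and join two of them when the well-order agrees with the usual order. The
finite induced subgraphs are permutation graphs. A uniform set is well-ordered by the usual order
or by its reverse, so it is countable.
\end{example}

\begin{example}\label{ex:luzin}
Let $C_4^\omega$ be the recursive blow-up of the $4$-cycle from~\cite{CM22a}: two points of
$[4]^\omega$ are adjacent when their first differing entries are adjacent in $C_4$. Its finite
induced subgraphs are cographs. The closure of a uniform set is uniform and no non-empty open set
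is uniform, so uniform sets are nowhere dense. Under $\PFA$, list the closed nowhere dense sets as
$(F_\alpha)_{\alpha<\omega_2}$ and use $\MA_{\aleph_1}$ to pick distinct points
$x_\alpha\notin\bigcup_{\beta\leq\alpha}F_\beta$. They induce a graph of size $\cont$ with no
uniform set larger than $\aleph_1$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:trichotomy} from Theorem~\ref{thm:main}]
The two examples give the upper bounds. The lower bounds follow from Ramsey's Theorem and
Theorem~\ref{thm:main}, since cographs and permutation graphs are closed under complementation. By
the characterization in~\cite[\S8]{CM22a}, a class has $\AEHP$ if and only if it omits a graph
generated from the edge and the non-edge by substitution, that is, a cograph.
\end{proof}

The hypothesis on permutation graphs is used only through the next lemma. Say that ultrafilters
$u$ and $v$ \emph{commute} if
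\[
  \lim_{y\to u}c(v,y)=\lim_{y\to v}c(u,y).
\]

\begin{lemma}\label{lem:commute}
If $c$ does not realize the class of permutation graphs, then there is a finite $k$ such that
among any $k$ ultrafilters some two commute.
\end{lemma}

\begin{proof}
Suppose not. A principal ultrafilter commutes with every ultrafilter, so by Ramsey's Theorem there
are colors $i\neq j$ such that for every $n$ we can find $u_1,\ldots,u_n$ with
\[
  \lim_{y\to u_a}c(u_b,y)=i\quad(a<b),\qquad \lim_{y\to u_a}c(u_b,y)=j\quad(a>b).
\]
Take any second linear order on $[n]$, and choose points $x_a$ in that order. We require
$c(u_b,x_a)=i$ for $b>a$, $c(u_b,x_a)=j$ for $b<a$, and $c(x_a,x_b)=c(u_a,x_b)$ for every $x_b$
already chosen. The points meeting these requirements form a member of $u_a$. Then $c(x_a,x_b)$ is
$i$ when the two orders agree on $\{a,b\}$ and $j$ when they do not. So $c$ realizes the class of
permutation graphs.
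\end{proof}

\section{Nearly continuous colorings}
\label{sec:nc}

This section proves both halves of Theorem~\ref{thm:main} for colorings that are continuous up to
null sets of exceptions. Fix a normal ideal.

\begin{definition}\label{def:nc}
A coloring $d$ of $B\subseteq\omega_2$ is \emph{nearly continuous} if $B$ carries a topology with a
countable base such that, whenever an ultrafilter $w$ on $B$ converges to $p\in B$, the set
\[
  \{x\in B\mid d(w,x)\neq d(p,x)\}
\]
is null. A color is \emph{dense} if it occurs on some pair in every positive subset of $B$.
\end{definition}

No separation axiom is assumed. We always fix a countable base closed under finite intersections,
and call its members \emph{basic}. Near continuity is preserved by passing to a subset, enlarging
the ideal, merging colors, and taking the product of finitely many colorings.

We will use two simple observations. First, if $i$ is dense and $A\subseteq B$ is positive, then
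\begin{equation}\label{eq:degree}
  \text{some $p\in A$ has a positive set of $i$-neighbors in $A$.}
\end{equation}
Otherwise, deleting the diagonal union of these sets of neighbors would leave a positive set on
which $i$ does not occur. Second, among the positive subsets of a positive set, choose one on which
as few colors occur as possible. On this subset every color that occurs is dense.

The following lemma takes the place of openness.

\begin{lemma}\label{lem:cover}
Let $d$ be nearly continuous on $B$ and let $p\in B$. Let $\cB$ be a family of finite tuples of
$i$-neighbors of $p$ such that every null set is avoided by some member of $\cB$. Then there are a
basic $O\ni p$ and a finite $\cB_0\subseteq\cB$ such that each $y\in O$ is an $i$-neighbor of all
entries of some member of $\cB_0$.
\end{lemma}

\begin{proof}
If not, some ultrafilter $w$ contains every neighborhood of $p$ and, for every $b\in\cB$, the set
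of points that fail to be an $i$-neighbor of some entry of $b$. Then every $b\in\cB$ has an entry
$x$ with $d(w,x)\neq i=d(p,x)$, so every $b$ meets one fixed null set.
\end{proof}

\begin{proposition}\label{prop:cograph}
A nearly continuous coloring of a positive set either has a positive uniform set or realizes the
class of cographs.
\end{proposition}

\begin{proof}
If there is no positive uniform set, we may restrict to a positive set on which two colors
$i\neq j$ are dense. We show by induction that every positive $A$ contains a copy of every cograph
$F$ in these colors. By symmetry, assume that $F$ is the complete join of smaller cographs $F_1$
and $F_2$, and let $n=|F_1|$.

After deleting a null set, we may assume that every basic set meeting $A$ meets it in a positive
set. Take $p$ as in~\eqref{eq:degree} and a decreasing base $(O_l)_{l<\omega}$ at $p$. We claim
that for some $l$, any $n$ points of $O_l$ have a positive set of common $i$-neighbors in $A$.
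Otherwise pick $y^l_1,\ldots,y^l_n\in O_l$ whose common $i$-neighbors in $A$ form a null set $A_l$,
and let $U$ be a non-principal ultrafilter on $\omega$. By near continuity, outside a null set every
$i$-neighbor $x\in A$ of $p$ satisfies $\lim_{l\to U}d(y_a^l,x)=i$ for all $a\in[n]$. Such an $x$
lies in the null set $\bigcup_l A_l$, contrary to the choice of $p$.

Now find a copy of $F_1$ in $A\cap O_l$, and a copy of $F_2$ among its common $i$-neighbors in $A$.
\end{proof}

For continuous colorings, the next proposition is a form of the Open Coloring
Axiom~\cite{ARS85,Tod89}.

\begin{proposition}[$\PFA$]\label{prop:forcing}
Let $d$ be a nearly continuous coloring of a positive set $B$, and let $i$ be a dense color. Then
there is an uncountable uniform set of color $i$.
\end{proposition}

Until the end of the section, ``adjacent'' and ``clique'' refer to the color $i$. Fix a large
regular $\lambda$. A \emph{model} is a countable $M\prec H(\lambda)$ containing $B$, $d$, the base
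and the ideal. A point of $B$ is \emph{generic} over $M$ if it lies in no null set belonging to
$M$. Generic points exist, and they lie outside $M$. The work is in the following amalgamation
lemma.

\begin{lemma}\label{lem:amalgam}
Let $M_1\in\cdots\in M_n$ be models, and let $\bar x=(x_1,\ldots,x_n)$ be a clique such that $x_a$
is generic over $M_a$ for $a\leq n$ and $x_a\in M_{a+1}$ for $a<n$. If $\cF\in M_1$ and
$\bar x\in\cF\subseteq B^n$, then there is $\bar y\in\cF\cap M_1$ such that every $y_a$ is adjacent
to every $x_b$.
\end{lemma}

\begin{proof}
Let $n=1$. Take a countable topologically dense subset $D\in M_1$ of $\cF$, so that $D\subseteq
M_1$. Let $A\in M_1$ be the set of points of $\cF$ with no neighbor in $D$. Each $p\in A$ is a
limit of an ultrafilter on $D$, so its neighbors in $A$ form a null set. By~\eqref{eq:degree}, $A$
is null. Hence $x_1\notin A$, as required.

Let $n\geq2$. We may assume that $\cF$ consists of cliques. Write
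$\cF_y=\{\bar z\mid(y,\bar z)\in\cF\}$, and call a family of tuples \emph{large} if every null set
is avoided by one of its members. Let $\cF'\in M_2$ be the set of $\bar z\in\cF_{x_1}$ such that
$\cF_{x_1}\cap W$ is large for every product $W$ of basic sets with $\bar z\in W$. The tuple
$(x_2,\ldots,x_n)$ avoids all null sets in $M_2$, so by elementarity it belongs to $\cF'$. By
induction there is $\bar z\in\cF'\cap M_2$ whose entries are adjacent to each of $x_2,\ldots,x_n$.

We claim that for every basic $V\ni x_1$ and every product of basic sets $W\ni\bar z$,
\begin{equation}\label{eq:approx}
  \text{some tuple in $\cF\cap M_1\cap(V\times W)$ has all its entries adjacent to $x_1$.}
\end{equation}
Apply Lemma~\ref{lem:cover} to $x_1$ and $\cF_{x_1}\cap W$ to get a basic $O\ni x_1$. Let $A$ be
the set of $y\in V$ for which there is a finite $\cB_0\subseteq\cF_y\cap W$ such that each point of
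$O$ is adjacent to all entries of some member of $\cB_0$. Then $x_1\in A\in M_1$. By the case
$n=1$, some $y\in A\cap M_1$ is adjacent to $x_1$. Choose its witness $\cB_0$ in $M_1$. Since
$x_1\in O$, some member of $\cB_0$ completes $y$ to a tuple as in~\eqref{eq:approx}.

Now $M_1$, $x_1$ and $\bar z$ belong to $M_2$. So $M_2$ contains a sequence
$(\bar y^l)_{l<\omega}$ in $\cF\cap M_1$ that converges to $(x_1,\bar z)$ and has all entries
adjacent to $x_1$. Let $U\in M_2$ be a non-principal ultrafilter on $\omega$. For each coordinate,
Definition~\ref{def:nc} gives a null set of exceptions, and this set belongs to $M_2$. The points
$x_2,\ldots,x_n$ avoid these sets, and they are adjacent to all entries of $(x_1,\bar z)$. Hence
they are adjacent to all entries of $\bar y^l$ for $U$-most $l$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forcing}]
Let $\PP$ consist of the pairs $(\cM,f)$, where $\cM$ is a finite $\in$-chain of models and $f$ is
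a partial function on $\cM$ whose range is a clique, such that each $f(M)$ is generic over $M$ and
belongs to all later models of the chain. A condition is stronger if it is larger in both
coordinates.

Let $M^*$ be a countable elementary submodel of a much larger $H(\chi)$, containing $\PP$ and the
data above, and let $M=M^*\cap H(\lambda)$. We show that every condition whose chain contains $M$
is $(M^*,\PP)$-generic. As $M$ can be added on top of any condition in $M^*$, this implies that
$\PP$ is proper.

Let $D\in M^*$ be dense, and extend the given condition to $\sigma\in D$. Let $\sigma_0\in M$ be
the part of $\sigma$ below $M$, and let $x_1,\ldots,x_n$ list the other points of $\sigma$ in the
order of their models. Let $\cF\in M$ be the set of $\bar y\in B^n$ for which some $\tau\in D$
extends $\sigma_0$ and has exactly $y_1,\ldots,y_n$ as its additional points. Then $\bar x\in\cF$,
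and $x_1$ is generic over $M$. Apply Lemma~\ref{lem:amalgam} to $M$ followed by the models of
$x_2,\ldots,x_n$, obtaining $\bar y\in\cF\cap M$; if $n=0$, take the empty tuple. Choose a witness
$\tau\in D\cap M^*$ for $\bar y$. Then $\tau\in M$, and the coordinatewise union of $\tau$ and
$\sigma$ is a condition. This proves genericity.

Finally, let $x$ be generic over $M$. The condition $(\{M\},\{(M,x)\})$ is $(M^*,\PP)$-generic and
puts an ordinal outside $M^*$ into the generic clique. It therefore forces that clique to be
uncountable. Below this condition, fix a name for an injection of $\omega_1$ into the clique. For
each $\alpha<\omega_1$, densely many conditions decide the value at $\alpha$ and have it among
their points. A filter meeting these $\aleph_1$ dense sets gives an uncountable clique.
\end{proof}

\section{Limits of a coloring}
\label{sec:derived}

In this section and the next we assume $\PFA$, and $c\colon\omega_2\times\omega_2\to\{0\}\cup[q]$
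is a coloring that does not realize the class of permutation graphs. Let $k$ be given by
Lemma~\ref{lem:commute}. Our aim here is to show that limits of $c$ along a countable set become
nearly continuous after thinning.

Fix a large $\theta$, and let $\cS_0$ be the stationary set of those $N$ in Theorem~\ref{thm:VW}
that contain $c$. For stationary $\cS\subseteq\cS_0$, put $B(\cS)=\{\delta_N\mid N\in\cS\}$. The
\emph{ideal of $\cS$} consists of the sets $A\subseteq\omega_2$ such that
$\{N\in\cS\mid\delta_N\in A\}$ is non-stationary. It is a normal ideal, it contains the complement
of $B(\cS)$, and it grows when $\cS$ shrinks. By pressing down, for all but non-stationarily many
$N\in\cS$ the ordinal $\delta_N$ lies in no null set belonging to $N$.

\begin{definition}
An ultrafilter $u$ on a countable set $Q\subseteq\omega_2$ \emph{approximates} $x$ if
$c(u,z)=c(x,z)$ for every $z\in Q$.
\end{definition}

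\begin{lemma}\label{lem:derived}
Let $\cS\subseteq\cS_0$ be stationary and let $Q\subseteq\omega_2$ be countable. For each
$N\in\cS$, let $u_N$ be an ultrafilter on $Q$ approximating $\delta_N$. Then there are a stationary
$\cS'\subseteq\cS$ and a coloring $d$ of $B=B(\cS')$ such that:
\begin{enumerate}
\item $d$ is nearly continuous for the ideal of $\cS'$;\label{der:nc}
\item $d(y,\delta_N)=c(u_N,y)$ whenever $N\in\cS'$ and $y\in B\cap\delta_N$;\label{der:down}
\item each $y\in B$ equals $\delta_N$ for some $N\in\cS$ such that $d(y,x)=c(u_N,x)$ for all
  $x\in B$ above $y$;\label{der:up}
\item every finite restriction of $d$ is isomorphic to a restriction of $c$.\label{der:age}
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $Q\subseteq\delta_N$ for all $N\in\cS$. For stationary $\cT\subseteq\cS$, let
$K(\cT)$ be the set of ultrafilters that lie in the closure of $\{u_N\mid N\in\cT\}$ and
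approximate some member of $B(\cT)$. Choose $\cT$ so that the largest size of a pairwise
non-commuting subset of $K(\cT)$ is as small as possible. This size is less than $k$. We claim that
if $v\in K(\cT)$ approximates $p\in B(\cT)$, then
\begin{equation}\label{eq:symmetry}
  c(v,\delta_N)=c(u_N,p)\quad\text{for all but non-stationarily many }N\in\cT.
\end{equation}
If not, there are colors $a\neq b$ and a stationary $\cT'\subseteq\cT$ on which the left side is
$a$ and the right side is $b$. Let $w\in K(\cT')$ approximate $x\in B(\cT')$. Then
\[
  \lim_{z\to v}c(w,z)=c(v,x)=a,\qquad \lim_{z\to w}c(v,z)=c(w,p)=b,
\]
where the last equality holds because $w$ is a limit of ultrafilters $u_N$ with $N\in\cT'$. So $v$
commutes with no member of $K(\cT')\subseteq K(\cT)$. This contradicts the choice of $\cT$.

For each $y\in B(\cT)$, choose $N\in\cT$ with $\delta_N=y$ and put $v_y=u_N$. Let $\cS'$ be the set
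of $N\in\cT$ such that $c(v_y,\delta_N)=c(u_N,y)$ for all $y\in B(\cT)\cap\delta_N$.
By~\eqref{eq:symmetry} and pressing down, $\cT\setminus\cS'$ is non-stationary. Define
$d(y,x)=c(v_y,x)$ for $y<x$ in $B=B(\cS')$. Items~\ref{der:down} and~\ref{der:up} are immediate.

For~\ref{der:nc}, give $B$ the topology generated by the sets $\{y\in B\mid c(y,z)=i\}$ for $z\in Q$
and $i\in[q]$. For $y\in B$, choose $N\in\cS'$ with $\delta_N=y$ and put $v'_y=u_N$. Then $d(y,x)$
equals $c(v_y,x)$ if $y<x$, and $c(v'_y,x)$ if $x<y$. Let $w$ be an ultrafilter on $B$ converging
to $p$. The limits $v=\lim_{y\to w}v_y$ and $v'=\lim_{y\to w}v'_y$ approximate $p$, so they belong
to $K(\cT)$. Unless $w$ is principal at $x$, the value $d(w,x)$ is either $c(v,x)$ or $c(v',x)$.
By~\eqref{eq:symmetry} and~\ref{der:down}, both equal $d(p,x)$ for $x$ outside a null set.

For~\ref{der:age}, let $x_1<\cdots<x_n$ be in $B$. Choose $z_1,\ldots,z_n\in Q$ in turn so that
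$c(z_a,x_b)=d(x_a,x_b)$ for $b>a$ and $c(z_a,z_b)=c(x_a,z_b)$ for $b<a$. The admissible choices of
$z_a$ form a member of $v_{x_a}$. Then $c(z_a,z_b)=d(x_a,x_b)$ for all $a\neq b$.
\end{proof}

\section{Reduction to near continuity}
\label{sec:reduction}

We now show that finitely many limits determine $c$ itself on a dense set of pairs.

\begin{theorem}\label{thm:structure}
There are a normal ideal, a positive set $B$, nearly continuous colorings $d_0,\ldots,d_m$ of $B$
and colors $e_1,\ldots,e_m$ with the following properties. Write $y\sim x$ if $y\neq x$ and
$d_l(y,x)\neq e_l$ for all $l\in[m]$.
\begin{enumerate}
\item Every finite restriction of each $d_l$ is isomorphic to a restriction of $c$.\label{str:age}
\item Every positive subset of $B$ contains points $y\sim x$.\label{str:dense}
\item If $y\sim x$, then $c(y,x)=d_0(y,x)$.\label{str:equal}
\end{enumerate}
\end{theorem}

The first step concerns a single model $N$. It finds a set $Z$ on which countable pieces of the
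function $c(\cdot,\delta_N)$ can be computed inside $N$. The set $Z$ itself need not be known
to $N$.

\begin{lemma}\label{lem:majority}
Let $N\in\cS_0$ and $\delta=\delta_N$. There are $m<k$, countable sets $Q_1,\ldots,Q_m\in N$,
ultrafilters $u_l$ on $Q_l$ approximating $\delta$, and $V\in N$ with $\delta\in V\subseteq\omega_2$,
such that the set
\[
  Z=\{y<\delta\mid c(u_l,y)\neq c(u_l,\delta)\text{ for all }l\in[m]\}
\]
has the following properties.
\begin{enumerate}
\item $Z$ meets every $A\in N$ with $\delta\in A$.\label{maj:meets}
\item For every countable $R\subseteq\omega_2$ in $N$, there is a function $t\colon R\to[q]$ in $N$
  such that $t(y)=c(y,\delta)$ for all $y\in R\cap V\cap Z$.\label{maj:old}
\end{enumerate}
\end{lemma}

\begin{proof}
Consider sequences $(Q_l,u_l)_{l\in[m]}$ in which $Q_1\subseteq\cdots\subseteq Q_m$ are countable
subsets of $\omega_2$ belonging to $N$, and $u_l$ is an ultrafilter on $Q_l$ approximating
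$\delta$. Let $Z_l$ be defined like $Z$, using only $u_1,\ldots,u_l$. Call the sequence
\emph{admissible} if $Z_{l-1}\cap Q_l\in u_l$ for all $l$ and $Z_m$ satisfies~\ref{maj:meets}. The
empty sequence is admissible by elementarity. In an admissible sequence, for $a<b$ we have
\[
  \lim_{y\to u_b}c(u_a,y)\neq c(u_a,\delta)=\lim_{y\to u_a}c(u_b,y).
\]
So the ultrafilters are pairwise non-commuting, and $m<k$. Fix a longest admissible sequence and
put $Z=Z_m$.

Let $R\in N$ be countable with $Q_l\subseteq R\subseteq\omega_2$ for all $l$. Let $\Sigma$ be the
compact space of ultrafilters on $R$ that contain $Z\cap R$ and approximate $\delta$. For $y\in Z$,
and for $A\in N$ with $\delta\in A$, put
\[
  E_y=\{u\in\Sigma\mid c(u,y)\neq c(u,\delta)\},\qquad
  K_A=\Sigma\setminus\bigcup_{y\in Z\cap A}E_y.
\]
The sets $E_y$ are clopen. The sets $K_A$ form an upward directed family of at most $\aleph_1$
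closed sets. They cover $\Sigma$, since for $u$ outside all of them we could append $(R,u)$ to our
sequence.

We claim that there are $y_1,\ldots,y_r\in Z$, possibly with repetitions, such that every
$u\in\Sigma$ lies in fewer than $r/2$ of the sets $E_{y_j}$. Suppose not. Then $\Sigma$ is
non-empty, and in $C(\Sigma)$ the convex hull of the indicators of the sets $E_y$ is disjoint from
the open convex set $\{f\mid\max f<1/2\}$. The Hahn--Banach Theorem gives a Radon probability
measure $\mu$ on $\Sigma$ with $\mu(E_y)\geq1/2$ for all $y\in Z$. By~\ref{maj:meets}, every $K_A$
has measure at most $1/2$. Let $K$ be the union of an increasing sequence of sets $K_A$ whose
measures tend to $\sup_A\mu(K_A)$. Then $\mu(K)\leq1/2$, and directedness gives
$\mu(K_A\setminus K)=0$ for every $A$. Take a compact subset of $\Sigma\setminus K$ of positive
measure, and let $L$ be the support of the restriction of $\mu$ to it. Every non-empty relatively
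open subset of $L$ has positive measure. Hence $L$ has the countable chain condition, and each
$K_A\cap L$ is nowhere dense in $L$. These sets cover $L$, contradicting $\MA_{\aleph_1}$. This
proves the claim.

For $z\in R$, let $t(z)$ be the color that occurs more than $r/2$ times among
$c(z,y_1),\ldots,c(z,y_r)$, or $1$ if there is no such color. Then $t\in N$. By the claim, the set
\[
  \Delta=\{z\in R\cap Z\mid t(z)\neq c(z,\delta)\}
\]
belongs to no member of $\Sigma$. So there is a finite $F\subseteq R$ such that $\Delta$ is
disjoint from
\[
  V_F=\{z<\omega_2\mid c(z,s)=c(\delta,s)\text{ for all }s\in F\};
\]
otherwise the sets $\Delta\cap V_F$ would extend to an ultrafilter in $\Sigma$. Note that
$\delta\in V_F\in N$.

By (IC), the sets $R$ under consideration include a club of $[\delta]^{\aleph_0}$. By pressing
down, one $F$ serves for a stationary, hence cofinal, family of them. Put $V=V_F$.
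Item~\ref{maj:old} follows for every $R$ by restricting the function obtained for a larger set in
this family.
\end{proof}

Next we make these choices uniform. Apply Lemma~\ref{lem:majority} to each $N\in\cS_0$, writing
$u_l^N$ and $Z^N$ for the resulting objects. By pressing down, we may fix $m$, the sets $Q_l$ and
$V$, and the colors $e_l=c(u_l^N,\delta_N)$ on a stationary set. Then apply Lemma~\ref{lem:derived}
once for each $l\in[m]$, shrinking the stationary set each time. We obtain a stationary $\cS$, a
set $B=B(\cS)\subseteq V$, and colorings $d_1,\ldots,d_m$ of $B$ that are nearly continuous for the
ideal of $\cS$.

Define $\sim$ as in Theorem~\ref{thm:structure}. Viewed as a coloring with two colors it is nearly
continuous, and we fix a countable base witnessing this. By Lemma~\ref{lem:derived}\ref{der:down},
\begin{equation}\label{eq:Z}
  Z^N\cap B=\{y\in B\cap\delta_N\mid y\sim\delta_N\}\qquad(N\in\cS).
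\end{equation}
Keeping $B$ fixed, discard a non-stationary part of $\cS$ so that every $N\in\cS$ contains $B$,
$\sim$ and the base, and $\delta_N$ lies in no null set belonging to $N$. This does not change the
ideal.

The second step glues the countable pieces from Lemma~\ref{lem:majority}. Different pieces may
disagree outside $Z^N$, so we apply the guessing property twice: once to their germs at a point,
and once to an actual function.

\begin{lemma}\label{lem:glue}
Let $N\in\cS$ and $p\in Z^N\cap B$. There are a basic $O\ni p$ and a function $T\colon O\to[q]$ in
$N$ such that $c(y,\delta_N)=T(y)$ for all $y\in O\cap Z^N$.
\end{lemma}

\begin{proof}
Put $\delta=\delta_N$, and let $(O_n)_{n<\omega}\in N$ be a decreasing sequence of basic sets that
forms a base at $p$. Let $\cP\in N$ be the set of functions from countable subsets of $B$ to $[q]$;
it has size $\aleph_2$. For $t,t'\in\cP$, write $t\approx t'$ if they agree on
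$\dom t\cap\dom t'\cap O_n$ for some $n$. Say that $t$ \emph{fits} $x\in B$ if, for some $n$,
\[
  t(y)=c(y,x)\quad\text{for all $y\in\dom t\cap O_n$ with $y\sim x$.}
\]
Let $\Gamma$ be the set of $t\in\cP\cap N$ that fit $\delta$. By
Lemma~\ref{lem:majority}\ref{maj:old} and~\eqref{eq:Z}, each countable $R\subseteq B$ in $N$ is the
domain of some $t_R\in\Gamma$.

Any $t,t'\in\Gamma$ satisfy $t\approx t'$. To see this, take $n$ witnessing that both fit $\delta$,
and let $\Delta\in N$ be the set of points of $O_n$ at which they are defined and differ. The set
\[
  \{x\in B\mid p\sim x\text{ and there is no $y\in\Delta$ with }y\sim x\}
\]
belongs to $N$ and contains $\delta$, so it is positive. If $\Delta$ met every neighborhood of $p$,
this set would be null by near continuity. Thus $t\approx t'$.

It follows that a function $t\in\cP\cap N$ with $\dom t\subseteq R$ lies in $\Gamma$ if and only if
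$t\approx t_R$. Hence $\Gamma\cap b\in N$ for every countable $b\in N$. By (G), there is
$\Gamma^*\in N$ with $\Gamma^*\cap N=\Gamma$. By elementarity, $\Gamma^*\subseteq\cP$ and
$t\approx t'$ for all $t,t'\in\Gamma^*$. Consider the set
\[
  B^*=\{x\in B\mid p\sim x,\text{ and every $t\in\Gamma^*$ with $\dom t\subseteq x$ fits }x\},
\]
which belongs to $N$. If $t\in\Gamma^*$ and $\dom t\subseteq\delta$, then by (IC) there is a
countable $R\subseteq B$ in $N$ that includes $\dom t$. Since $t\approx t_R$, the function $t$ fits
$\delta$. Therefore $\delta\in B^*$, and $B^*$ is positive.

Apply Lemma~\ref{lem:cover} to $p$ and the single points of $B^*\setminus\delta$. We get $n_0$ and
$x_1,\ldots,x_r\in B^*\setminus\delta$ such that every $y\in O_{n_0}$ satisfies $y\sim x_j$ for some
$j$. For $y\in O_{n_0}\cap\delta$, put $g(y)=c(y,x_j)$ for the least such $j$. Each $t_R$ fits all
of $x_1,\ldots,x_r$, so $g$ agrees with $t_R$ on $R\cap O_{n(R)}$ for some $n(R)\geq n_0$. By (IC),
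any countably many of the sets $R$ are contained in another one. Hence a single $n$ equals $n(R)$
for a cofinal family of sets $R$.

Put $O=O_n$. For $R$ in this family, the restriction of $g$ to $R\cap O$ is a restriction of $t_R$
and belongs to $N$. So (G) applies to the graph of the restriction of $g$ to $O\cap\delta$. It
gives $T\in N$, which by elementarity is a function from $O$ to $[q]$, agreeing with $g$ on
$O\cap\delta$. Given $y\in O\cap Z^N$, choose $R\ni y$ in the family. Recall that $t_R$ comes from
Lemma~\ref{lem:majority}\ref{maj:old}, so it agrees with $c(\cdot,\delta)$ on all of $R\cap Z^N$.
Thus $c(y,\delta)=t_R(y)=g(y)=T(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
There are only countably many basic sets, so for each $N$ countably many functions $T$ suffice in
Lemma~\ref{lem:glue}. By (IC), they lie in a countable set $\cW\in N$. By pressing down, we may
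shrink $\cS$ so that $\cW$ does not depend on $N$.

Take a countable $M\prec H(\theta)$ containing $c$, $B$, the base and $\cW$, and put $Q=B\cap M$.
We may assume that $Q\subseteq\delta_N$ for all $N\in\cS$. For each $y\in B$, elementarity provides
an ultrafilter $u_y$ on $Q$ that contains $A\cap Q$ whenever $y\in A\in M$. It approximates $y$ and
converges to $y$. Apply Lemma~\ref{lem:derived} with $u_N=u_{\delta_N}$. We get $\cS'\subseteq\cS$
and a nearly continuous coloring $d_0$ of $B(\cS')$ with $d_0(y,x)=c(u_y,x)$ for $y<x$. From now
on we use the ideal of $\cS'$.

For each $y$, near continuity shows that the set of $x$ with $y\sim x$ and
$\{z\in Q\mid z\sim x\}\notin u_y$ is null. Delete the diagonal union of these sets from $B(\cS')$,
and call the result $B'$. We check the theorem for $B'$.

Item~\ref{str:age} is Lemma~\ref{lem:derived}\ref{der:age}. For~\ref{str:dense}, let
$A\subseteq B'$ be positive. There is $N\in\cS'$ with $\delta_N\in A\in N$. By
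Lemma~\ref{lem:majority}\ref{maj:meets} and~\eqref{eq:Z}, some $y\in A$ satisfies $y\sim\delta_N$.

For~\ref{str:equal}, let $y<x$ be in $B'$ with $y\sim x$, and write $x=\delta_N$ with $N\in\cS'$.
Lemma~\ref{lem:glue}, with $p=y$, gives a basic $O\ni y$ and $T\in\cW\subseteq M$. For $u_y$-most
$z$ we have $z\in O$, $z\sim x$ and $T(z)=T(y)$. Every such $z$ lies in $Z^N$ by~\eqref{eq:Z}, so
\[
  c(z,x)=T(z)=T(y)=c(y,x).
\]
Hence $d_0(y,x)=c(u_y,x)=c(y,x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Identify the underlying set with $\omega_2$. Cographs are permutation graphs, so
Theorem~\ref{thm:structure} applies in both cases.

For~\ref{main:perm}, pass to a positive set on which every color of the product coloring
$(d_0,\ldots,d_m)$ that occurs is dense. This set contains points $y\sim x$.
Proposition~\ref{prop:forcing} gives an uncountable set all of whose pairs have the same product
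color as $\{y,x\}$. These pairs are all related by $\sim$, so on them $c=d_0$ is constant.

For~\ref{main:cograph}, no $d_l$ realizes the class of cographs. Applying
Proposition~\ref{prop:cograph} $m+1$ times, we find a positive set that is uniform for every $d_l$.
One of its pairs is related by $\sim$, hence all are, and again $c=d_0$ is constant on them. A
positive set is unbounded in $\omega_2$, so it has size $\aleph_2=\cont$.
\end{proof}

\section{Without forcing axioms}
\label{sec:zfc}

To see what the axiom contributes, we locate the dividing line that $\ZFC$ alone provides. The
argument is a short variant of the greedy embedding of \Erdos\ and Hajnal. A finite graph is
\emph{trivially perfect} if it can be built from single vertices by taking disjoint unions and
adding vertices adjacent to all others. Equivalently, it is the comparability graph of a rooted
forest.

\begin{proposition}\label{prop:zfc}
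Let $\kappa$ be regular and uncountable. A graph of size $\kappa$ with no uniform set of size
$\kappa$ contains, as induced subgraphs, either all trivially perfect graphs or all their
complements.
\end{proposition}

\begin{proof}
Call a set \emph{large} if it has size $\kappa$. Every large set has a vertex with a large set of
neighbors in it, as otherwise a greedy construction gives a large anti-clique. The same holds for
non-neighbors. Call a pair $(A,B)$ of large sets \emph{sparse} if each vertex of $A$ has fewer than
$\kappa$ neighbors in $B$.

Suppose that every large set contains a sparse pair. Then, by induction, every large set contains
every trivially perfect graph. For a disjoint union, embed the first part in $A$, and the second in
what remains of $B$ after deleting that copy and its neighbors. To add a vertex adjacent to all
others, embed the rest inside a large neighborhood.

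So we may pass to a large set containing no sparse pair. Repeating the argument for the complement,
we may assume that the complement has no sparse pair in this set either. Then for all large $A$ and
$B$, all but fewer than $\kappa$ vertices of $A$ have both $\kappa$ neighbors and $\kappa$
non-neighbors in $B$. Any finite graph can now be embedded one vertex at a time, keeping a large
set of candidates for each remaining vertex.
\end{proof}

\begin{discussion}
The comparability graph of a Suslin tree has no uncountable uniform set, and its finite induced
subgraphs are trivially perfect. Jensen's $\diamondsuit$ implies that $\cont=\aleph_1$ and that a
Suslin tree exists~\cite{Jec03}. So under $\diamondsuit$ we have $h(\cC)=\cont$ if $\cC$ omits both
a trivially perfect graph and the complement of one, and $h(\cC)=\aleph_0$ otherwise. The class of
trivially perfect graphs omits the cograph $C_4$. Hence neither part of Theorem~\ref{thm:main} is
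provable in $\ZFC$, provided that $\ZFC$ is consistent.
\end{discussion}

\section{Conclusion and open problems}
\label{sec:concl}

Under $\PFA$, two families of finite graphs account for all failures of Ramsey's Theorem for pairs
at the continuum. Both occur in~\cite{CM22a}, as the graphs of agreements of permutations and the
recursive blow-ups of $C_4$, where each prevents almost uniform sets of positive density.
Cardinality tells them apart: the second prevents only uniform sets of full size, while the first
prevents uncountable ones.

The main question we leave open concerns $\aleph_1$. Does $\PFA$ imply that \emph{every}
uncountable graph omitting a permutation graph has an uncountable uniform set? Our proof presses
down along the countable subsets of an uncountable model, and this has no counterpart one cardinal
lower. A positive answer would have to handle colorings of pairs in a binary Aronszajn tree by
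their meets, which are at the heart of Moore's five element basis theorem~\cite{Moo06}.

A second question is how much of $\PFA$ is needed. Apart from $\MA_{\aleph_1}$ and
$\cont=\aleph_2$, we used one proper forcing and the models of Theorem~\ref{thm:VW}. We do not know
whether Theorem~\ref{thm:main}\ref{main:perm} has any large cardinal strength.

Our results give no new bound in the finite \Erdos--Hajnal problem, and the two problems have
different answers. Forbidding the $5$-cycle gives uniform sets of polynomial size~\cite{CSSS23} and
gives nothing at the continuum, whereas forbidding a path helps in both
settings~\cite{Ngu26,HZZ26}. It is the approximate property that matches the continuum exactly. Our
proof of this match goes through the two characterizations by cographs, and a direct argument might
show whether it extends to hypergraphs.

\end{document}
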